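\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{Large data global smooth solutions to the three-dimensional quantum Navier--Stokes--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finitely many compressible quantum fluids in three dimensions, with arbitrary charges, coupled through the full Maxwell equations. Each fluid has viscosity $\nu\rho$ and capillarity $\nu^2/\rho$. We prove that smooth initial data of any size, without symmetry, generate a unique global smooth solution. The theorem covers the torus, the whole space with a positive background density, and the whole space with far-field vacuum. The pressure need not be monotone and may grow like $\rho^3$. To our knowledge, this is the first large data regularity theorem for a three-dimensional viscous compressible fluid coupled to Maxwell's equations.
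The magnetic force does work on the effective velocity, so the Bresch--Desjardins entropy is no longer monotone, and the field has no dissipation. We recover the entropy bound and a fourth velocity moment by two sublinear estimates, in which Strichartz inequalities convert regularity of the current into integrability of the field. These give an upper bound for the densities and an $L^2_tL^\infty_x$ bound for the field. A maximum principle and a heat kernel estimate then exclude the formation of vacuum.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=\R^3$ or $\T^3$. A plasma consisting of $N$ fluids, indexed by $\sigma=1,\dots,N$, is described by
\begin{equation}\label{fluid}
\begin{cases}
\partial_t\rho_\sigma+\dv(\rho_\sigma u_\sigma)=0,\\
\partial_t(\rho_\sigma u_\sigma)+\dv(\rho_\sigma u_\sigma\otimes u_\sigma)+\nabla P_\sigma(\rho_\sigma)
=\dv\mathbb S_\sigma+\dv\mathbb K_\sigma+e_\sigma\rho_\sigma(E+u_\sigma\times B),
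\end{cases}
\end{equation}
together with the Maxwell equations
\begin{equation}\label{maxwell}
\partial_tE-\curl B=-J,\qquad \partial_tB+\curl E=0,\qquad \dv E=\varrho,\qquad \dv B=0 .
\end{equation}
The unknowns are the densities $\rho_\sigma$, the velocities $u_\sigma$ and the electromagnetic field $F=(E,B)$. The constant $e_\sigma\in\R$ is the ratio of charge to mass. The current and the charge density are
\[
J=\sum_\sigma e_\sigma\rho_\sigma u_\sigma,\qquad
\varrho=\sum_\sigma e_\sigma\rho_\sigma-\varrho_*,
\]
where the constant $\varrho_*$ accounts for an immobile background. The case $N=1$ is the electron fluid, and $N=2$ with $e_1e_2<0$ is the two-fluid model of electrons and ions.

We take the viscosities $\mu=\nu_\sigma\rho_\sigma$, $\lambda=0$ and the capillarity $\kappa=\nu_\sigma^2/\rho_\sigma$, with $\nu_\sigma>0$. Writing $\mathbb Du=\frac12(\nabla u+\nabla u^T)$, this means
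\begin{equation}\label{stress}
\mathbb S_\sigma=2\nu_\sigma\rho_\sigma\mathbb Du_\sigma,\qquad
\dv\mathbb K_\sigma=\nu_\sigma^2\dv\bigl(\rho_\sigma\nabla^2\log\rho_\sigma\bigr).
\end{equation}
Each pressure $P=P_\sigma\in C^\infty(0,\infty)$ is assumed to satisfy, for some $K>0$,
\begin{equation}\label{pressure}
-K\le P'(y)\le K(1+y^2),\qquad
\sup_{0<y\le1}y^j|P^{(j+1)}(y)|<\infty\quad(j\ge0).
\end{equation}
Examples are $y^\gamma$ with $1\le\gamma\le3$ and the non-monotone Thomas--Fermi--Dirac law $y^{5/3}-cy^{4/3}$.

The capillary stress in \eqref{stress} belongs to the class introduced by Korteweg \cite{Kor} and Dunn--Serrin \cite{DS}. It is also the Bohm force of quantum hydrodynamics. Brull--M\'ehats \cite{BM} derived the viscous correction from a Wigner equation. The main applications of quantum fluid models are semiconductors and dense plasmas \cite{Haas}, where the fluid is charged and generates its own field.

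The existing large data regularity theory concerns a single uncharged fluid. After the local and small data results of Hattori--Li \cite{HL} and Danchin--Desjardins \cite{DD}, global weak solutions were constructed by J\"ungel \cite{Jun}, Antonelli--Spirito \cite{AS} and Lacroix-Violet--Vasseur \cite{LV}. These constructions rest on the entropy of Bresch--Desjardins--Lin \cite{BDL}. Haspot \cite{Has} proposed to obtain strong solutions from weighted moments of an effective velocity. Huang--Meng--Zhang \cite{HMZ} proved global existence of large strong solutions on the torus for the coefficients \eqref{stress} and $P=\rho^\gamma$, with $\gamma<7/3$ in three dimensions. Huang--Gu--Lei \cite{HGL} treated the whole space with positive far-field density for $\gamma<8/3$. Huang--Meng \cite{HM} reached $\gamma<11/4$ on the torus, and Li--L\"u--Zhou \cite{LLZ} reached $\gamma<3$ in bounded domains with a slip condition. Gu--Huang--Lei \cite{GHL} allowed far-field vacuum for $\gamma<8/3$. Related results for viscosities $\rho^\alpha$ with $\alpha<1$ are in \cite{GHMZ,HM}.

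For fluids coupled to \eqref{maxwell} in three dimensions, the global smooth solutions known to us are perturbative. See Germain--Masmoudi \cite{GM} and Guo--Ionescu--Pausader \cite{GIP} for the Euler--Maxwell system, and Duan \cite{Duan} for the compressible Navier--Stokes--Maxwell system. For large data, Masmoudi \cite{Mas} proved global regularity for a two-dimensional incompressible model. In three dimensions, Nakamura--Wada \cite{NW} and Bejenaru--Tataru \cite{BT} proved global well-posedness of the Maxwell--Schr\"odinger system. Such wave functions may vanish, and they yield weak solutions of the inviscid hydrodynamic equations \cite{ADM}. A large data theorem for the relativistic Vlasov--Maxwell system appears in the recent preprint \cite{OAI}.

This leaves the question whether a large electromagnetic field can drive a quantum fluid to collapse or open a vacuum in finite time. We show that neither happens for \eqref{fluid}--\eqref{stress}.

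We admit two types of initial data for each fluid, and the type may depend on $\sigma$.
\begin{itemize}
\item[(a)] \emph{Finite mass.} Here $\Omega=\T^3$ or $\R^3$, $0<\rho_0\in L^1$, and $\nabla\log\rho_0,\,u_0\in W^{k,\infty}$ for every $k$. We set $\bar\rho=0$ and $\mathcal X^k=W^{k,\infty}$.
\item[(b)] \emph{Positive background.} Here $\Omega=\R^3$, $\bar\rho>0$ is a constant, and $\log(\rho_0/\bar\rho),\,u_0\in H^k$ for every $k$. We set $\mathcal X^k=W^{k,\infty}\cap H^k$.
\end{itemize}
On $\T^3$, type (a) consists of all smooth data with positive density. On $\R^3$ it describes far-field vacuum, since $\rho_0(x)\le C\int_{|y-x|<1}\rho_0\,dy\to0$ as $|x|\to\infty$. The field is required to satisfy
\begin{equation}\label{fielddata}
E_0,B_0\in H^k\ \text{ for every }k,\qquad
\dv E_0=\sum_\sigma e_\sigma\rho_{\sigma,0}-\varrho_*,\qquad \dv B_0=0 .
\end{equation}
On $\R^3$ this forces $\varrho_*=\sum_\sigma e_\sigma\bar\rho_\sigma$.

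\begin{theorem}[Global smooth solutions]\label{thm}
Let $\nu_\sigma>0$ and $e_\sigma\in\R$, and let each $P_\sigma$ satisfy \eqref{pressure}. Assume that each $(\rho_{\sigma,0},u_{\sigma,0})$ is of type {\rm(a)} or {\rm(b)} and that \eqref{fielddata} holds. Then \eqref{fluid}--\eqref{stress} has a unique smooth solution on $[0,\infty)\times\Omega$ with these data such that, for all $T<\infty$ and all $k$,
\begin{equation}\label{class}
\log\frac{\rho_\sigma}{\rho_{\sigma,0}},\ u_\sigma\in L^\infty(0,T;\mathcal X^k_\sigma),\qquad
E,B\in L^\infty(0,T;H^k).
\end{equation}
In particular, there is a constant $C_T$ such that on $[0,T]\times\Omega$
\[
C_T^{-1}\rho_{\sigma,0}\le\rho_\sigma\le C_T\rho_{\sigma,0},\qquad
|u_\sigma|+|\nabla\log\rho_\sigma|+|E|+|B|\le C_T .
\]
\end{theorem}

\begin{remark}
For $N=1$, $e_1=0$ and $F=0$, the theorem recovers the three-dimensional global existence results of \cite{HMZ,HGL,GHL} for smooth data. It extends them to non-monotone pressures and to $\gamma\le3$. The exponent $\gamma=3$ is the one for which the energy is invariant under the scaling of the uncharged system.
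\end{remark}

\begin{remark}
For solutions on $\T^3$ that do not depend on $x_3$, the bound $K(1+y^2)$ in \eqref{pressure} may be replaced by any polynomial. The growth of $P$ is used only to estimate $\int P_2^4\rho^{-3}$ in Section~\ref{sec:upper}. In two dimensions this integral is bounded by the energy, because $H^1(\T^2)\subset L^p$ for all $p<\infty$.
\end{remark}

\begin{remark}
As in \cite{HMZ,HGL,GHL,LLZ}, the proof needs the capillarity constant to equal the viscosity constant for each fluid. We obtain nothing for other ratios, and in particular nothing for the system without capillarity. The constants depend on $T$, and the behavior as $t\to\infty$ is not addressed.
\end{remark}

Section~\ref{sec:prelim} collects the linear estimates and outlines the proof. Sections~\ref{sec:energy}--\ref{sec:field} bound the entropy, the densities and the field. Sections~\ref{sec:velocity} and \ref{sec:gradient} give pointwise bounds for the effective velocity, the relative density and $\nabla\log\rho$. The theorem is proved in Section~\ref{sec:proof}, and the local theory is given in the Appendix.

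\section{Preliminaries and Main Strategies}\label{sec:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $L^qL^p$ for $L^q(0,S;L^p(\Omega))$. Integrals without limits are over $\Omega$. Our conventions are $(\nabla v)_{ij}=\partial_jv_i$ and $(\dv A)_i=\sum_j\partial_jA_{ij}$.

\subsection{Local well-posedness}

For each fluid, omitting the index $\sigma$, set
\[
g=\nabla\log\rho,\qquad v=u+\nu g,\qquad U=(v,g),\qquad \eta=\log(\rho/\rho_0).
\]
The field $v$ is the effective velocity of \cite{BDL,Jun}.

\begin{lemma}[Local solutions]\label{lem:local}
Under the hypotheses of Theorem~\ref{thm}, there is a unique maximal smooth solution on an interval $[0,T_*)$ that satisfies \eqref{class} for every $T<T_*$. If $T_*<\infty$, then
\[
\sup_{t<T_*}\Bigl(\|F(t)\|_2+\sum_\sigma\bigl(\|\eta_\sigma(t)\|_{\mathcal X^0_\sigma}+\|U_\sigma(t)\|_{\mathcal X^0_\sigma}\bigr)\Bigr)=\infty .
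\]
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

From now on we fix $T<\infty$ and $0<S<\min\{T,T_*\}$. The letter $C$ denotes constants that depend on $T$, the data and the coefficients, but not on $S$. On $[0,S]$ all the quantities below are finite and the integrations by parts are justified. Indeed, in case (a) the functions $u$ and $g$ are bounded with all their derivatives and $\rho\in L^1$, while in case (b) they belong to every $H^k$.

\subsection{Reformulation of the equations}

For a fixed fluid, the substitution
\[
t\mapsto\nu t,\qquad u\mapsto u/\nu,\qquad P\mapsto P/\nu^2,\qquad (E,B)\mapsto(eE/\nu^2,\,eB/\nu)
\]
reduces \eqref{fluid} to the case $\nu=e=1$. Estimates for a single fluid will use only norms of $E$ and $B$, and never \eqref{maxwell}. We therefore write them with $\nu=e=1$; undoing the substitution changes only the constants.

Let $D_t=\partial_t+u\cdot\nabla$. The gradient of $D_t\log\rho=-\dv u$ gives
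\begin{equation}\label{g0}
\rho D_tg=-\dv(\rho\nabla u^T).
\end{equation}
Adding this to the momentum equation, and using that $\nabla g$ is symmetric, we obtain
\begin{align}
\rho D_tv-\dv(\rho\nabla v)&=-\nabla P+\rho(E+u\times B),\label{v}\\
\rho D_tg-\dv(\rho\nabla g)&=-\dv(\rho\nabla v^T).\label{g}
\end{align}
In terms of $m=\rho v$, the system becomes
\begin{equation}\label{cons}
\begin{cases}
\rho_t-\Delta\rho=-\dv m,\\
m_t-\Delta m=-\dv(\rho v\otimes v)-\nabla P+\rho(E+u\times B),
\end{cases}
\qquad \rho u=m-\nabla\rho .
\end{equation}
We shall often use the identity
\begin{equation}\label{work}
v\cdot(u\times B)=-v\cdot(g\times B).
\end{equation}

We also split the pressure. Let $y_0=1+4\bar\rho$, and let $0\le\xi\le1$ be smooth with $\xi=0$ on $(0,y_0]$ and $\xi=1$ on $[2y_0,\infty)$. Put
\[
P_2(y)=\int_0^y\xi\,(P'+K)\,dz,\qquad P_1=P-P_2,\qquad H(y)=y\int_0^y\frac{P_2(z)}{z^2}\,dz .
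\]
By \eqref{pressure} and the continuity equation,
\begin{equation}\label{split}
|P_1'|\le C,\quad P_2'\ge0,\quad 0\le P_2(y)\le Cy^3\mathbf 1_{\{y>y_0\}},\quad H\ge0,\quad
\frac{d}{dt}\int H(\rho)=\int u\cdot\nabla P_2 .
\end{equation}

\subsection{Estimates for the Maxwell equations}

Let $|D|=\sqrt{-\Delta}$ and $\langle D\rangle=\sqrt{1-\Delta}$. We use the Strichartz inequality
\begin{equation}\label{str}
\|e^{\pm it|D|}f\|_{L^q(0,T;L^r)}\le C_{T,r}\|f\|_{H^{1-2/r}},\qquad
2\le r<\infty,\quad \frac1q+\frac1r=\frac12 .
\end{equation}
See \cite{GV,KT} for $\R^3$ and \cite{Kap} for compact manifolds. For $1<p<2$, let $\mathcal Y_p=L^2L^p+L^2L^2$ with the sum norm.

\begin{lemma}\label{lem:maxwell}
Let $F$ be a smooth solution of \eqref{maxwell} on $[0,S]$, and put
\[
A=\|F_0\|_{H^2}+\sup_{t\le S}\bigl(\|F\|_2+\|\varrho\|_{L^3+L^6}\bigr).
\]
Then, with $C$ depending only on $T$,
\begin{align}
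\|F\|_{L^2L^6}&\le C\bigl(A+\|\nabla J\|_{\mathcal Y_{3/2}}\bigr),\label{F6}\\
\|F\|_{L^2L^8}&\le C\bigl(A+\|\nabla J\|_{\mathcal Y_{8/5}}\bigr),\label{F8}\\
\|F\|_{L^2L^\infty}&\le C\bigl(A+\|\varrho\|_{L^\infty L^6}+\|\nabla^2J\|_{\mathcal Y_{4/3}}\bigr).\label{Finf}
\end{align}
\end{lemma}

\begin{proof}
Let $1<p<2$ and $1/r=1/p-1/2$. We combine \eqref{str} for the exponent $r$ with the dual of \eqref{str} for the exponent $p'$. The total loss of derivatives is
\[
(1-2/r)+(1-2/p')=1 .
\]
The time exponent is larger than $2$ in the first estimate and smaller than $2$ in the second. Hence the Christ--Kiselev lemma \cite{CK} and H\"older's inequality in time give
\begin{equation}\label{inhom}
\Bigl\|\int_0^te^{\pm i(t-s)|D|}\langle D\rangle^{-1}f(s)\,ds\Bigr\|_{L^2L^r}\le C\|f\|_{\mathcal Y_p}.
\end{equation}
The part of $f$ in $L^2L^2$ is estimated directly by \eqref{str} and Minkowski's inequality.

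Choose $\chi\in C_c^\infty(\R^3)$, even and equal to one near the origin, and let $\Pi=1-\chi(D)$. By Bernstein's inequality, $\|\chi(D)F\|_r\le CA$ for $2\le r\le\infty$. If $\mathbb P$ is the Leray projection, then
\[
\Pi E=\Pi\mathbb PE+\Pi\nabla\Delta^{-1}\varrho .
\]
The kernel of $\Pi\nabla\Delta^{-1}$ belongs to $L^b$ for $1\le b<3/2$. By Young's inequality,
\begin{equation}\label{coul}
\|\Pi\nabla\Delta^{-1}f\|_r\le C\|f\|_{L^3+L^6}\quad(r=6,8),\qquad
\|\Pi\nabla\Delta^{-1}f\|_\infty\le C\bigl(\min\{\|f\|_4,\|f\|_6\}\bigr).
\end{equation}

It remains to estimate $G=\Pi(\mathbb PE+iB)$, which solves
\[
G_t+i\curl G=-\Pi\mathbb PJ=-\sum_j\Pi\mathbb P\Delta^{-1}\partial_j(\partial_jJ).
\]
On divergence-free fields, $e^{-it\curl}=\cos(t|D|)-i\sin(t|D|)\,|D|^{-1}\curl$. The multipliers $|D|^{-1}\curl$ and $\langle D\rangle\Pi\mathbb P\Delta^{-1}\partial_j$ are bounded on $L^p$ for $1<p<\infty$. Thus \eqref{str} and \eqref{inhom} imply
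\[
\|G\|_{L^2L^r}\le C\bigl(\|F_0\|_{H^1}+\|\nabla J\|_{\mathcal Y_p}\bigr).
\]
The choices $(p,r)=(3/2,6)$ and $(8/5,8)$ prove \eqref{F6} and \eqref{F8}. For \eqref{Finf}, apply the same estimate to $\nabla G$ with $(p,r)=(4/3,4)$. Since $G$ has no low frequencies, the argument for \eqref{coul} gives $\|G\|_\infty\le C\|\nabla G\|_4$.
\end{proof}

\subsection{The heat equation and a comparison principle}

For $0<t\le T$, the heat kernel satisfies
\begin{equation}\label{heat}
\begin{aligned}
\|\nabla e^{t\Delta}f\|_\infty&\le Ct^{-1/2}\|f\|_\infty,&
\|e^{t\Delta}f\|_{C^{1/2}}&\le Ct^{-1/4}\|f\|_\infty,\\
\|\nabla e^{t\Delta}f\|_{C^{1/2}}&\le Ct^{-3/4}\|f\|_\infty,&
\|\nabla^2e^{t\Delta}f\|_\infty&\le Ct^{-3/4}\|f\|_{C^{1/2}} .
\end{aligned}
\end{equation}
Maximal regularity \cite{HP} in $L^2L^p$ and in $L^2L^2$ gives
\begin{equation}\label{maxreg}
\|\nabla^2f\|_{\mathcal Y_p}\le C\bigl(\|f(0)\|_{H^1}+\|f_t-\Delta f\|_{\mathcal Y_p}\bigr).
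\end{equation}

We also use the following comparison principle. If $Z$ is a bounded classical solution of $Z_t-\Delta Z+\beta\cdot\nabla Z\le0$ with a bounded drift $\beta$, then $Z\le\sup Z(0,\cdot)$. It follows by subtracting $\delta e^{Lt}(1+|x|^2)$, with $L$ large, and letting $\delta\to0$. The size of $\beta$ does not enter the conclusion.

\subsection{Main strategies}

For an uncharged fluid, testing \eqref{v} with $v$ gives the Bresch--Desjardins (BD) estimate at once. By \eqref{work}, a charged fluid has the additional term $\int\rho\,v\cdot(g\times B)$. The energy does not control it, since it only gives $B\in L^\infty L^2$. Moreover, the Maxwell equations have no smoothing, so better bounds for $B$ must come from the current.

\paragraph{The entropy.}
Let $X$ be the BD dissipation on $[0,S]$. We show that
\[
X\lesssim1+\|F\|_{L^2L^6},\qquad \|\nabla J\|_{\mathcal Y_{3/2}}\lesssim X^{1/2}.
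\]
Lemma~\ref{lem:maxwell} then bounds $X$. Closing a sublinear inequality between the matter and the field by Strichartz estimates is in the spirit of the Maxwell--Schr\"odinger theory \cite{NW}.

\paragraph{The upper bound for the density.}
Let $Y$ be the supremum of $\int\rho|U|^4$. Weighted moments of this kind go back to \cite{MV,Has,HMZ}. We estimate $v$ and $g$ together. The resulting dissipation controls $\int\rho|g|^4|U|^2$, which absorbs the factor $g$ in the magnetic term. This leads to
\[
Y\lesssim Y^{5/6}\bigl(1+\|F\|_{L^2L^8}\bigr)^{4/3},\qquad \|F\|_{L^2L^8}\lesssim Y^{1/16}.
\]
Hence $Y$ is bounded, and so is $\rho$. The pressure is handled by the bound $\rho\in L^2L^\infty$, which is also used in \cite{LLZ}. Maximal regularity for \eqref{cons} then gives two derivatives of $J$, and therefore $F\in L^2L^\infty$.

\paragraph{The absence of vacuum.}
We apply the maximum principle to $\frac12|v|^2+\eta$. This quantity was introduced in \cite{GHL} for the isothermal fluid. Its equation contains the term $-|g|^2$, which also absorbs the magnetic force. In \cite{GHL} the negative part of $\eta$ is estimated by a Moser iteration. We use Duhamel's formula instead, which loses only the first power of $\|v\|_\infty$. Finally, we bound $g$ through the conservative variables divided by $\rho_0$, a normalization also taken from \cite{GHL}.

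\section{Energy and entropy estimates}\label{sec:energy}

For each fluid put
\[
\phi=\sqrt\rho-\sqrt{\bar\rho},\qquad R(t)=\|\rho(t)\|_\infty,\qquad
\mathcal D(t)=\int\rho\bigl(|\nabla v|^2+|\nabla g|^2\bigr).
\]

\begin{lemma}[Basic energy estimate]\label{lem:energy}
For each fluid,
\begin{equation}\label{energy}
\sup_{t\le S}\Bigl(\|\sqrt\rho\,U\|_2+\|\phi\|_6+\|F\|_2+\|\varrho\|_{L^3+L^6}\Bigr)
+\int_0^S\!\!\int\rho|\mathbb Du|^2\le C .
\end{equation}
In particular, the constant $A$ of Lemma~\ref{lem:maxwell} satisfies $A\le C$.
\end{lemma}

\begin{proof}
Here we work in the original variables. Test each momentum equation with $u$. By \eqref{g0},
\[
\frac12\frac{d}{dt}\int\rho|g|^2=\int\rho\,\nabla g:\nabla u,
\]
so the capillary work is a time derivative. The Lorentz forces contribute $\int J\cdot E=-\frac12\frac{d}{dt}\|F\|_2^2$. Let
\[
\mathcal E=\frac12\|F\|_2^2+\sum_\sigma\int\Bigl(\frac12\rho|u|^2+\frac{\nu^2}2\rho|g|^2+H(\rho)\Bigr).
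\]
Using \eqref{split}, we find
\[
\mathcal E'+\sum_\sigma2\nu\int\rho|\mathbb Du|^2=-\sum_\sigma\int P_1'(\rho)\,\rho\,g\cdot u\le C\mathcal E .
\]
Gronwall's inequality bounds $\mathcal E$ and the dissipation.

Since $\nabla\phi=\frac12\sqrt\rho\,g$, Sobolev's inequality bounds $\|\phi\|_6$; on $\T^3$ we also use the conservation of mass. Finally, $\rho-\bar\rho=\phi^2+2\sqrt{\bar\rho}\,\phi$, which gives the bound for $\varrho$.
\end{proof}

\begin{lemma}\label{lem:aux}
At each time $t\le S$,
\begin{equation}\label{aux}
\|\nabla\phi\|_6\le C\mathcal D^{1/2},\qquad R\le C(1+\mathcal D^{1/2}).
\end{equation}
Moreover, for $3/2\le p<2$,
\begin{equation}\label{current}
\|\nabla(\rho u)\|_{\mathcal Y_p}\le C\Bigl(\int_0^S\mathcal D\,dt\Bigr)^{1/2}
\sup_{t\le S}\bigl(1+\|\phi\|_{p_1}+\|\sqrt\rho\,u\|_{p_2}\bigr),
\end{equation}
where $1/p_1=1/p-1/2$ and $1/p_2=1/p-1/6$.
\end{lemma}

\begin{proof}
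Since $\rho g=\nabla\rho$,
\[
\int\rho|g|^4=-\int\rho\dv(|g|^2g)\le C\int\rho|g|^2|\nabla g|,
\]
and hence $\int\rho|g|^4\le C\mathcal D$. The identity $\nabla^2\phi=\frac12\sqrt\rho\,(\nabla g+\frac12g\otimes g)$ then gives $\|\nabla^2\phi\|_2\le C\mathcal D^{1/2}$. The first bound in \eqref{aux} follows from Sobolev's inequality, as $\nabla\phi$ has mean zero on $\T^3$. The second follows from
\[
\|\phi\|_\infty\le C\|\phi\|_6^{1/2}\|\nabla\phi\|_6^{1/2}+C\|\phi\|_6 .
\]

For \eqref{current}, write
\[
\nabla(\rho u)=\sqrt{\bar\rho}\,\sqrt\rho\,\nabla u+\bigl(\phi\sqrt\rho\,\nabla u+2\sqrt\rho\,u\otimes\nabla\phi\bigr).
\]
We estimate the first term in $L^2$, and the bracket in $L^p$ by H\"older's inequality and \eqref{aux}.
\end{proof}

\begin{proposition}[The BD estimate]\label{prop:BD}
For each fluid,
\begin{equation}\label{BD}
\int_0^S\bigl(\mathcal D+R^2\bigr)\,dt\le C .
\end{equation}
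\end{proposition}

\begin{proof}
Testing \eqref{v} with $v$, and using \eqref{work} and \eqref{split}, we obtain
\begin{align*}
&\frac{d}{dt}\int\Bigl(\frac12\rho|v|^2+H\Bigr)+\int\rho|\nabla v|^2+\int P_2'\,\rho|g|^2\\
&\qquad=-\int P_1'\,\rho\,g\cdot v+\int\rho\,v\cdot E-\int\rho\,v\cdot(g\times B).
\end{align*}
By \eqref{energy}, the first term on the right is bounded. By \eqref{energy} and \eqref{aux}, the other two are at most
\[
C\|\sqrt\rho\,v\|_2\bigl(\|E\|_2+\|\phi\|_6\|E\|_3+\|\nabla\phi\|_6\|B\|_3\bigr)
\le C+C(1+\mathcal D^{1/2})\|F\|_3 .
\]
Since $\nabla g=\mathbb Dv-\mathbb Du$, we have $\mathcal D\le C\int\rho(|\nabla v|^2+|\mathbb Du|^2)$. Integration in time, \eqref{energy} and Young's inequality therefore give
\[
\int_0^S\mathcal D\,dt\le C+C\int_0^S\|F\|_3^2\,dt\le C+C\|F\|_{L^2L^6}.
\]
The last step uses $\|F\|_3^2\le\|F\|_2\|F\|_6$.

Let $X=1+\sum_\sigma\int_0^S\mathcal D_\sigma\,dt$. For $p=3/2$ we have $(p_1,p_2)=(6,2)$, so \eqref{current} and \eqref{energy} yield $\|\nabla J\|_{\mathcal Y_{3/2}}\le CX^{1/2}$. By \eqref{F6}, $X\le CX^{1/2}$. Thus $X\le C$, and the bound for $R$ follows from \eqref{aux}.
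\end{proof}

\section{An upper bound for the density}\label{sec:upper}

For each fluid put
\[
V=\Bigl(v,\frac g{12}\Bigr),\qquad M(t)=\int\rho|V|^4,\qquad
\mathcal D_4(t)=\int\rho|V|^2|\nabla V|^2 .
\]

\begin{proposition}\label{prop:upper}
For each fluid,
\begin{equation}\label{upper}
\sup_{t\le S}\bigl(M(t)+R(t)\bigr)\le C .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Two weighted inequalities.}
The function $\psi=\rho^{1/4}-\bar\rho^{1/4}$ satisfies $\psi^2\le|\phi|$. Hence $\|\psi\|_{12}\le C$, and also $\|\nabla\psi\|_4^4\le CM$. The Gagliardo--Nirenberg inequality
\[
\|\psi\|_\infty\le C\|\psi\|_{12}^{1/2}\|\nabla\psi\|_4^{1/2}+C\|\psi\|_{12}
\]
gives
\begin{equation}\label{RM}
R\le C(1+M)^{1/2}.
\end{equation}
Next, since $|g|\le12|V|$,
\[
\int\rho|g|^4|V|^2=-\int\rho\dv\bigl(|g|^2|V|^2g\bigr)\le C\int\rho|g|^2|V|^2|\nabla V| .
\]
By the Cauchy--Schwarz inequality,
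\begin{equation}\label{hardy}
\int\rho|g|^4|V|^2\le C\mathcal D_4 .
\end{equation}

\medskip\noindent
\textbf{Step 2: The fourth moment.}
Divide \eqref{g} by $12$, and test the resulting system \eqref{v}--\eqref{g} for $V$ with $|V|^2V$. We have
\[
\nabla V:\nabla(|V|^2V)\ge|V|^2|\nabla V|^2,\qquad |\nabla(|V|^2V)|\le3|V|^2|\nabla V| .
\]
The right-hand side of \eqref{g} therefore contributes at most $\frac14\mathcal D_4$. In view of \eqref{work},
\[
\frac14M'+\frac34\mathcal D_4\le I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=\int|P_1'|\,\rho|g||V|^3,& I_2&=C\int P_2|V|^2|\nabla V|,\\
I_3&=\int\rho|V|^3|E|,& I_4&=\int\rho|V|^3|g||B| .
\end{align*}
By \eqref{split}, $I_1\le CM$.

On $\{\rho>y_0\}$ we have $\sqrt\rho\le2\phi$, so $\int_{\{\rho>y_0\}}\rho^3\le C$. It follows from \eqref{split} that $\int P_2^4\rho^{-3}\le CR^6$. Using \eqref{RM}, we get
\[
I_2\le\frac14\mathcal D_4+CM^{1/2}\Bigl(\int P_2^4\rho^{-3}\Bigr)^{1/2}
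\le\frac14\mathcal D_4+CR^2(1+M).
\]

Since $\|E\|_4\le\|E\|_2^{1/3}\|E\|_8^{2/3}$,
\[
I_3\le CM^{3/4}R^{1/4}\|F\|_8^{2/3}.
\]

For the magnetic term we use the factorization
\[
\rho|V|^3|g||B|=\bigl(\rho|g|^4|V|^2\bigr)^{1/4}\bigl(\rho|V|^4\bigr)^{5/8}\rho^{1/8}|B| .
\]
H\"older's inequality and \eqref{hardy} give
\[
I_4\le C\mathcal D_4^{1/4}M^{5/8}R^{1/8}\|B\|_8
\le\frac14\mathcal D_4+CM^{5/6}R^{1/6}\|F\|_8^{4/3}.
\]
Altogether,
\begin{equation}\label{Mode}
M'\le C(1+R^2)(1+M)+CM^{3/4}R^{1/4}\|F\|_8^{2/3}+CM^{5/6}R^{1/6}\|F\|_8^{4/3}.
\end{equation}

Set
\[
Y=1+\max_\sigma\sup_{t\le S}M_\sigma(t),\qquad Z=1+\|F\|_{L^2L^8}.
\]
By \eqref{BD}, the coefficient $1+R^2$ is integrable in time. H\"older's inequality in time also gives
\[
\int_0^S\Bigl(R^{1/4}\|F\|_8^{2/3}+R^{1/6}\|F\|_8^{4/3}\Bigr)\,dt\le CZ^{4/3}.
\]
Gronwall's inequality applied to \eqref{Mode} for each fluid yields
\begin{equation}\label{YZ}
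Y\le CY^{5/6}Z^{4/3}.
\end{equation}

\medskip\noindent
\textbf{Step 3: The field generated by the current.}
For $p=8/5$, the exponents in \eqref{current} are $(p_1,p_2)=(8,24/11)$. By interpolation, \eqref{energy} and \eqref{RM},
\begin{align*}
\|\phi\|_8&\le\|\phi\|_6^{3/4}\|\phi\|_\infty^{1/4}\le C(1+R)^{1/8}\le CY^{1/16},\\
\|\sqrt\rho\,u\|_{24/11}&\le\|\sqrt\rho\,u\|_2^{5/6}\|\sqrt\rho\,u\|_4^{1/6}\le C(RM)^{1/24}\le CY^{1/16}.
\end{align*}
Hence \eqref{current} and \eqref{BD} give $\|\nabla J\|_{\mathcal Y_{8/5}}\le CY^{1/16}$. By \eqref{F8}, $Z\le CY^{1/16}$. Substituting into \eqref{YZ}, we find
\[
Y\le CY^{11/12}.
\]
Thus $Y\le C$, and \eqref{RM} completes the proof.
\end{proof}

From now on, \eqref{pressure} and \eqref{upper} give $|P'(\rho)|\le C$.

\section{An upper bound for the electromagnetic field}\label{sec:field}

\begin{proposition}\label{prop:field}
The function $b(t)=1+\|F(t)\|_\infty^2$ satisfies
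\begin{equation}\label{b}
\int_0^Sb(t)\,dt\le C .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{cons},
\[
|m_t-\Delta m|\le C\bigl(\rho|U|^3+\rho|U||\nabla U|+\rho|U||B|\bigr)+C\bigl(\rho|g|+\rho|E|\bigr).
\]
The bounds \eqref{energy} and \eqref{upper} imply
\begin{align*}
\|\rho|U|^3\|_{4/3}&\le CR^{1/4}M^{3/4}\le C,\\
\|\rho|U||\nabla U|\|_{4/3}&\le\|\sqrt\rho\,U\|_4\,\mathcal D^{1/2}\le C\mathcal D^{1/2},\\
\|\rho|U||B|\|_{4/3}&\le\|\rho U\|_4\|B\|_2\le C,\\
\|\rho g\|_2+\|\rho E\|_2&\le C .
\end{align*}
By \eqref{BD}, $m_t-\Delta m$ is therefore bounded in $\mathcal Y_{4/3}$. The initial values $m_0$ and $\nabla\rho_0$ belong to $H^1$ in both cases (a) and (b). So \eqref{maxreg} gives $\|\nabla^2m\|_{\mathcal Y_{4/3}}\le C$.

Applying \eqref{maxreg} to $(\partial_t-\Delta)\nabla\rho=-\nabla\dv m$, we also obtain $\|\nabla^3\rho\|_{\mathcal Y_{4/3}}\le C$. Since $\rho u=m-\nabla\rho$, it follows that
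\[
\|\nabla^2J\|_{\mathcal Y_{4/3}}\le C .
\]
Finally, $|\rho-\bar\rho|\le C|\phi|$ by \eqref{upper}, so $\|\varrho\|_{L^\infty L^6}\le C$. The conclusion follows from \eqref{Finf}.
\end{proof}

\section{The effective velocity and the relative density}\label{sec:velocity}

\begin{proposition}\label{prop:velocity}
For each fluid,
\begin{equation}\label{veta}
\sup_{t\le S}\bigl(\|v(t)\|_\infty+\|\eta(t)\|_\infty\bigr)\le C .
\end{equation}
\end{proposition}

\begin{proof}
Let $g_0=\nabla\log\rho_0$ and $\Lambda(t)=\sup_{s\le t}\|v(s)\|_\infty^2$. The first equation in \eqref{cons} is equivalent to
\begin{equation}\label{eta}
\eta_t-\Delta\eta=|g|^2-v\cdot g-\dv v+\dv g_0,\qquad\eta(0)=0 .
\end{equation}

\medskip\noindent
\textbf{Step 1: Application of the comparison principle.}
Put $\mathcal P=\partial_t-\Delta+(v-2g)\cdot\nabla$. Equations \eqref{v} and \eqref{eta}, together with $\nabla\eta=g-g_0$, give
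\begin{align*}
\mathcal Pv&=-P'g+E+u\times B,\\
\mathcal P\eta&=-|g|^2-\dv v+\dv g_0-(v-2g)\cdot g_0 .
\end{align*}
By \eqref{work}, the function $W=\frac12|v|^2+\eta$ satisfies
\begin{align*}
\mathcal PW={}&-|\nabla v|^2-\dv v-|g|^2-P'v\cdot g+v\cdot E-v\cdot(g\times B)\\
&+\dv g_0-(v-2g)\cdot g_0 .
\end{align*}
We have $-|\nabla v|^2-\dv v\le\frac34$. Every term that is linear in $g$ is absorbed by $-|g|^2$ through Young's inequality. Therefore
\[
\mathcal PW\le Cb(t)\bigl(1+\Lambda(t)\bigr).
\]
Both $W$ and the drift $v-2g$ are bounded on $[0,S]$. The comparison principle yields
\begin{equation}\label{W}
W(t,x)\le C+C\int_0^tb\,(1+\Lambda)\,ds .
\end{equation}

\medskip\noindent
\textbf{Step 2: A lower bound for $\eta$.}
In \eqref{eta} we use $|g|^2-v\cdot g\ge-\frac14|v|^2$. Duhamel's formula, the positivity of the heat kernel and \eqref{heat} give
\begin{equation}\label{etalow}
\begin{aligned}
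-\eta(t,x)&\le C+\frac14\int_0^t\Lambda\,ds+C\int_0^t(t-s)^{-1/2}\|v(s)\|_\infty\,ds\\
&\le C+\frac14\int_0^t\Lambda\,ds+C\Lambda(t)^{1/2}.
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{Step 3: Closing the estimate.}
Add \eqref{W} and \eqref{etalow}. The right-hand sides are nondecreasing in $t$, so
\[
\frac12\Lambda(t)\le C+C\Lambda(t)^{1/2}+C\int_0^tb\,(1+\Lambda)\,ds .
\]
We absorb the square root and apply Gronwall's inequality with \eqref{b}. This gives $\Lambda(S)\le C$. Then \eqref{W} bounds $\eta$ from above and \eqref{etalow} bounds it from below.
\end{proof}

\section{An upper bound for $\|\nabla\log\rho\|_{L^\infty}$}\label{sec:gradient}

\begin{proposition}\label{prop:gradient}
For each fluid, $\sup_{t\le S}\|g(t)\|_\infty\le C$.
\end{proposition}

\begin{proof}
Let $a=\rho/\rho_0$, $w=m/\rho_0=av$ and $d_0=|g_0|^2-\dv g_0$. By \eqref{veta}, the functions $a$, $1/a$ and $w$ are bounded. Dividing \eqref{cons} by $\rho_0$, we obtain
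\begin{align*}
a_t-\Delta a&=\dv(2ag_0-w)+d_0a-g_0\cdot w,\\
w_t-\Delta w&=\dv\bigl(w\otimes(2g_0-v)\bigr)+(d_0-v\cdot g_0)w+f,
\end{align*}
where
\[
f=-P'ag+aE+(w-ag)\times B .
\]
Put $\Gamma(t)=\|\nabla a(t)\|_\infty$. Since $ag=\nabla a+ag_0$, we have $\|f\|_\infty\le Cb^{1/2}(1+\Gamma)$. All the other sources are bounded functions or divergences of bounded functions.

Duhamel's formula and \eqref{heat} give $\|a(t)\|_{C^{1/2}}\le C$ and
\[
\|w(t)\|_{C^{1/2}}\le C+C\int_0^t(t-s)^{-1/4}b(s)^{1/2}\bigl(1+\Gamma(s)\bigr)\,ds .
\]
Returning to the equation for $a$ and using the last bound in \eqref{heat}, we find
\[
\Gamma(t)\le C+C\int_0^t(t-\tau)^{-3/4}\|w(\tau)\|_{C^{1/2}}\,d\tau .
\]
The integral $\int_s^t(t-\tau)^{-3/4}(\tau-s)^{-1/4}\,d\tau$ is a constant. Hence
\[
\Gamma(t)\le C+C\int_0^tb^{1/2}(1+\Gamma)\,ds .
\]
By \eqref{b} and Gronwall's inequality, $\Gamma\le C$. The claim follows from $g=g_0+\nabla a/a$.
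\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take the maximal solution of Lemma~\ref{lem:local}. Suppose that $T_*<\infty$, and fix $T>T_*$. The constants in Sections~\ref{sec:energy}--\ref{sec:gradient} do not depend on $S<T_*$. Lemma~\ref{lem:energy} and Propositions~\ref{prop:velocity} and \ref{prop:gradient} therefore give
\[
\sup_{t<T_*}\Bigl(\|F\|_2+\sum_\sigma\bigl(\|\eta_\sigma\|_\infty+\|U_\sigma\|_\infty\bigr)\Bigr)\le C .
\]

For a fluid of type (b) we also need $L^2$ bounds. Its density is now bounded below by a positive constant, so \eqref{energy} gives $\|U\|_2\le C$. Duhamel's formula for \eqref{eta} then yields
\[
\|\eta(t)\|_2\le C\int_0^t\Bigl(\|U\|_\infty\|U\|_2+\|\dv g_0\|_2+(t-s)^{-1/2}\|v\|_2\Bigr)\,ds\le C .
\]
These bounds contradict the continuation criterion in Lemma~\ref{lem:local}. Hence $T_*=\infty$. Uniqueness and \eqref{class} are part of that lemma.
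\end{proof}

\section{Appendix: proof of Lemma \ref{lem:local}}

To shorten the formulas we take all $\nu_\sigma=1$; other values only change the constants. We write $\|\cdot\|_{(k)}$ for the norm of $\mathcal X^k$.

\medskip\noindent
\textbf{Step 1: The integral equations.}
We first regard $\eta$, $v$ and $g$ as independent unknowns, and define
\[
\rho=\rho_0e^\eta,\qquad u=v-g,\qquad \Phi=|g|^2-v\cdot g .
\]
For each fluid we solve
\begin{equation}\label{loc}
\begin{cases}
\eta_t-\Delta\eta=\Phi-\dv v+\dv g_0,\\
v_t-\Delta v=-(v-2g)\cdot\nabla v-P'(\rho)g+e(E+u\times B),\\
g_t-\Delta g+\nabla\dv v=\nabla\Phi,
\end{cases}
\end{equation}
together with the two evolution equations in \eqref{maxwell}. The semigroup of the linear part of the last two equations in \eqref{loc} is
\[
\mathcal S(t)(v,g)=\bigl(e^{t\Delta}v,\ e^{t\Delta}g-t\nabla\dv e^{t\Delta}v\bigr).
\]
Its kernel obeys the same bounds as the heat kernel. For $k\ge1$ and $0<t\le T$, both $\mathcal S(t)$ and $e^{t\Delta}$ satisfy
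\begin{equation}\label{semigroup}
\|\mathcal S(t)f\|_{(k)}\le C\min\bigl\{\|f\|_{(k)},\ t^{-1/2}\|f\|_{(k-1)},\ t^{-3/4}\|f\|_{H^k}\bigr\}.
\end{equation}
The Maxwell group is unitary on $H^k$. We write all the equations in Duhamel form and set
\[
\mathcal N_k=\|F\|_{H^k}+\sum_\sigma\bigl(\|\eta_\sigma\|_{(k)}+\|U_\sigma\|_{(k)}\bigr).
\]

\medskip\noindent
\textbf{Step 2: The nonlinear terms.}
The function $\log\rho_0$ is bounded above, and its derivatives of positive order are bounded. By \eqref{pressure}, the function $y\mapsto P'(e^y)$ and all its derivatives are bounded on each half-line $(-\infty,y_1]$. Hence $\eta\mapsto P'(\rho_0e^\eta)$ is Lipschitz on bounded subsets of $W^{k,\infty}$.

Multiplication by $\rho_0$ maps $\mathcal X^k$ into $H^k$. In case (a) this holds because $|\nabla^j\rho_0|\le C_j\rho_0\in L^2$, and in case (b) because $\rho_0\in W^{k,\infty}$.

We measure the Lorentz terms and $J$ in $H^k$, and the other right-hand sides of \eqref{loc} in $\mathcal X^{k-1}$. By the Leibniz rule, all these terms are Lipschitz functions of the unknowns on sets where $\mathcal N_k$ is bounded. They are also at most linear in the derivatives of order $k$. For example,
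\begin{align*}
\|u\times B\|_{H^k}&\le C\|u\|_{W^{k-1,\infty}}\|B\|_{H^k}+C\|u\|_{W^{k,\infty}}\|B\|_2,\\
\|\,U\cdot\nabla U\|_{(k-1)}&\le C\|U\|_{W^{k-1,\infty}}\|U\|_{(k)} .
\end{align*}
Thus their norms are bounded by $C(\mathcal N_{k-1})(1+\mathcal N_k)$ for every $k\ge1$.

\medskip\noindent
\textbf{Step 3: Existence and continuation.}
The time singularities in \eqref{semigroup} are integrable. For each $k\ge1$, the contraction principle therefore gives a unique solution with bounded $\mathcal N_k$, on an interval whose length depends only on $k$, the fixed profiles $\rho_{\sigma,0}$ and the initial value of $\mathcal N_k$. By Step 2,
\[
\mathcal N_k(t)\le C+C\int_0^t(t-s)^{-3/4}\bigl(1+\mathcal N_k(s)\bigr)\,ds,
\]
where $C$ depends on $T$, the data and $\sup_{s\le t}\mathcal N_{k-1}(s)$.

The singular Gronwall inequality and induction on $k$ show that every $\mathcal N_k$ stays bounded as long as $\mathcal N_0$ does. Consequently the maximal existence time $T_*$ is the same for all $k$, and $T_*<\infty$ implies that $\mathcal N_0$ is unbounded. The equations then give smoothness in time.

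\medskip\noindent
\textbf{Step 4: Return to the original variables.}
By \eqref{loc}, the function $g_0+\nabla\eta-g$ is a bounded solution of the heat equation with zero data. Hence $g=\nabla\log\rho$. The first equation in \eqref{loc} is now the continuity equation, which implies \eqref{g0}. The second is \eqref{v}, and subtracting \eqref{g0} gives the momentum equation. Since $\varrho_t+\dv J=0$, the two constraints in \eqref{maxwell} are propagated.

Conversely, any solution in the class \eqref{class} satisfies the integral equations of Step 1. This proves uniqueness. \qed

\end{document}
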